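\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbf B}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{H-spaces and the complexity of the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fix a simply connected complex $Y$ with $d$th Postnikov stage $Y_d$. We
determine the complexity of deciding whether a map to $Y$ extends from a
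subcomplex to a $(d+1)$-dimensional complex. The problem is solvable in
polynomial time if $Y_d$ is an H-space, NP-complete if $Y_d$ is only a
rational H-space, and undecidable in all other cases. The last statement
proves a conjecture of Manin. The classification extends to virtually
nilpotent spaces, and the dichotomy between polynomial time and NP-hardness
holds for every fundamental group.
\end{abstract}
\maketitle

\section{Introduction}

How hard is it to tell whether a map into a given space extends? Fix an
integer $d\geq1$ and a connected simplicial complex $Y$ of finite type, that
is, with finite skeleta. The \emph{extension problem} $\EP_{d+1}(Y)$ takes as
input a finite simplicial pair $(X,A)$ with $\dim X\leq d+1$ and a simplicial
map $f:A\to Y$. It asks whether $f$ extends continuously to $X$. The answer
only involves the $d$th Postnikov stage $Y_d$.

For simply connected $Y$, much is known. Brown \cite{Brown} gave an algorithm
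for targets with finite homotopy groups. \v Cadek et al.\ gave a
polynomial-time algorithm in the stable range \cite{CKMVW2} and proved
undecidability for even-dimensional spheres just beyond it \cite{CKMVW}.
Vok\v r\'inek \cite{Vok} proved decidability for odd-dimensional spheres. The
most general result is that of Manin \cite[Theorem A]{Manin}: the problem is
decidable whenever $Y_d$ is a rational H-space. He conjectured the converse and
proved it in special cases. His algorithm comes with no bound on its running
time. Here we prove the converse, find the exact complexity on the decidable
side, and relax the assumption of simple connectivity.

An \emph{H-space} has a multiplication with a two-sided unit; it need not be
associative, even up to homotopy. A \emph{rational H-space} is a nilpotent
space whose rationalization is an H-space. A space is \emph{virtually
nilpotent} if it has a nilpotent finite cover. For instance, every space with
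finite fundamental group is virtually nilpotent.

\begin{thmA}\label{main}
Let $Y$ be a connected simplicial complex of finite type such that $Y_d$ is
virtually nilpotent, and consider the condition
\begin{equation}
\text{some finite cover of $Y_d$ is a rational H-space.}\tag{$*$}\label{star}
\end{equation}
\begin{enumerate}
\item If $Y_d$ is an H-space, then $\EP_{d+1}(Y)$ is solvable in polynomial
time.
\item If $Y_d$ satisfies \eqref{star} but is not an H-space, then
$\EP_{d+1}(Y)$ is NP-complete.
\item If $Y_d$ does not satisfy \eqref{star}, then $\EP_{d+1}(Y)$ is
undecidable. In fact it is many-one equivalent to the halting problem.
\end{enumerate}
\end{thmA}

For simply connected $Y$, \eqref{star} is exactly Manin's hypothesis. Some
assumption on the fundamental group is needed in (3): a wedge of two circles
fails \eqref{star}, but its extension problem amounts to solving equations in a
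free group, which is decidable \cite{Mak}. The boundary of polynomial time, on
the other hand, is the same for all spaces.

\begin{thmA}\label{dich}
Let $Y$ be any connected simplicial complex of finite type. If $Y_d$ is an
H-space, then $\EP_{d+1}(Y)$ is solvable in polynomial time. Otherwise it is
NP-hard.
\end{thmA}

Both theorems remain true if we bound the cohomological dimension of $(X,A)$,
with local coefficients, instead of $\dim X$. Indeed, if this is at most $d+1$,
then by obstruction theory $f$ extends to $X$ if and only if it extends to
$A\cup X^{(d+1)}$. Throughout, $Y$ and $d$ are fixed, and our polynomial bounds
depend on them; the stable algorithm of \cite{CKMVW2} is stronger in that it
accepts $Y$ as input. For decidability alone there is a uniform statement,
Corollary \ref{uniform}.

\subsection{Examples}
\begin{enumerate}[(a)]
\item Let $Y=S^n$. The problem is in P if $d+1<2n$ or $n\in\{1,3,7\}$. In all
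remaining cases the Whitehead square is nonzero in $Y_d$, by Adams's theorem
\cite{Adams}. The problem is then NP-complete for odd $n$ and undecidable for
even $n$. Thus the decidable problems of \cite{Vok} include NP-complete ones,
such as extending maps to $S^5$ over $10$-complexes.
\item For $Y=\mathbb RP^2$ all three cases occur. The problem is in P for
$2$-complexes, NP-complete for $3$-complexes, and undecidable for
$4$-complexes.
\item If $Y$ is a compact connected Lie group, the problem is in P in every
fixed dimension.
\item For $Y=BU(n)$, $n\geq2$, the question is whether a complex vector bundle
of rank $n$ extends. This is in P if $d+1\leq2n+1$, since then $Y_d$ is a stage
of $BU$. It is NP-complete in every higher dimension, since $BU(n)$ is a
rational H-space with a nonzero Whitehead product in $\pi_{2n+1}$ \cite{Bott}.
\item The case $d=1$ concerns systems of equations in $\pi_1(Y)$. For finite
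groups we recover the theorem of Goldmann and Russell \cite{GR}. For virtually
nilpotent groups, the undecidability in this case also follows by combining
\cite{GMO2} with \cite{KP}.
\end{enumerate}

\subsection{Proof ideas}
Under \eqref{star}, we construct a simplicial model of $Y_d$ whose
$k$-invariants depend only on the residues of the coordinates modulo a fixed
integer. Once these residues are guessed, what is left is a linear system over
$\Z$, so the problem is in NP. This model is a strict form of the H-space
actions used in \cite{Vok,Manin}. If $Y_d$ is an H-space, its multiplication
can moreover be written using quasi-polynomials, which are related to Ekedahl's
numerical cochains \cite{Eke}. We then climb the Postnikov tower as in
\cite{CKMVW2}. In place of a group of homotopy classes we keep a triangular
system of generators, much as Bulatov and Dalmau \cite{BD} do for Mal'tsev
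constraints.

For NP-hardness we apply the algebraic approach to constraint satisfaction
\cite{BJK} to homotopy classes of maps $Y_d^n\to Y_d$. It shows that the problem
is NP-hard unless $Y_d$ has a Taylor operation up to homotopy. We prove that
such an operation makes $Y_d$ an H-space. This strengthens Taylor's theorem
\cite{Tay} that it makes $\pi_1$ abelian, which was brought to bear on
constraint satisfaction by Meyer and Opr\v sal \cite{MO}. Compare also
Weinberger's work on spaces with means \cite{Wei}.

For undecidability, we first prove the Diophantine statement to which Manin
reduced the simply connected case \cite[Conjecture 7.2]{Manin}. Its essential
input is the negative solution of Hilbert's tenth problem over rings of
integers, due to Koymans and Pagano \cite{KP} and to Alp\"oge, Bhargava, Ho and
Shnidman \cite{ABHS}. The idea of recovering a ring from a bilinear map is due
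to Myasnikov \cite{Mya}, and was adapted to systems of equations by Garreta,
Miasnikov and Ovchinnikov \cite{GMO1}. Our topological reduction uses higher
Whitehead products, as Manin's does, together with the action of $\pi_1$.

\subsection{What is not treated}
We study the existence of extensions, and add nothing to the description of the
set of their homotopy classes given in \cite{Manin}. Nor do we classify the
fiberwise lifting-extension problems of \cite{CKV}.

\subsection{Structure of the paper}
After some background in \S\ref{S:back}, we construct periodic models in
\S\ref{S:per}. Both algorithms are given in \S\ref{S:alg}, and NP-hardness is
proved in \S\ref{S:NP}. Together these give Theorem \ref{dich} and parts (1)
and (2) of Theorem \ref{main}. Part (3) is proved in \S\ref{S:H10} and
\S\ref{S:undec}.

\section{Background}\label{S:back}

The map $Y\to Y_d$ is $(d+1)$-connected, so an instance is solvable if and only
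if the composite $A\to Y_d$ extends to $X$. We may replace $Y$ by its
$(d+1)$-skeleton, and so assume that it is finite. Order the vertices of $Y$,
and order those of $X$ so that $f$ is weakly monotone. Then $f$ is a map of
simplicial sets. If we fix a Kan complex modelling $Y_d$ and a simplicial map to
it from $Y$, the question becomes whether the composite has a \emph{simplicial}
extension to $X$.

The solvable instances are recursively enumerable, for every $Y$. Namely, $f$
extends if and only if some iterated barycentric subdivision of $X$ has a
simplicial map to $Y$ whose restriction to $A$ is a simplicial approximation
of $f$.

We use the following standard facts on nilpotent spaces; see \cite{HMR}. If a
nilpotent space has finitely generated homology through degree $d$, then its
homotopy groups through degree $d$ are finitely generated. This applies to any
nilpotent finite cover of $Y_d$. A rational H-space of finite type is
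rationally a product of Eilenberg--MacLane spaces. In particular its rational
Hurewicz map is injective, and its rational cohomology is the free graded
commutative algebra on classes dual to a basis of its rational homotopy groups.

For a system of linear equations over $\Z$, one can decide solvability, find a
solution, and find a basis for the solutions of the homogeneous system, all in
polynomial time \cite{KB}. With extra unknowns, this covers congruences and
linear equations in the cohomology groups of $(X,A)$.

\section{Periodic Postnikov towers}\label{S:per}

All cochains are normalized. Let $E(\Lambda,n)$ be the simplicial abelian group
whose $m$-simplices are the cochains $C^n(\Delta^m;\Lambda)$, and let
$K(\Lambda,n)$ be the subgroup of cocycles. Simplicial maps into them are the
same as $n$-cochains and $n$-cocycles, respectively.

Let $G$ be a finite group. A \emph{tower} $Q=Q_J$ is built from $Q_0=EG$ in
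finitely many steps
\[Q_j=\{(x,c_j)\in Q_{j-1}\times E(\Lambda_j,n_j):\delta c_j=k_j(x)\}.\]
Here $n_j\geq1$, $\Lambda_j$ is a finitely generated $\Z G$-module, and $k_j$
is an equivariant $(n_j+1)$-cocycle on $Q_{j-1}$ with values in $\Lambda_j$.
Each $Q_j$ is a connected Kan complex with a free $G$-action. Cochains on it
are understood to be equivariant, so they compute the cohomology of $Q_j/G$
with local coefficients.

A simplex of $Q$ is a list $(x_0,c_1,\dots,c_J)$ with $x_0\in EG$. Its
\emph{residue mod $N$} is obtained by reducing each $c_j$ modulo $N\Lambda_j$.
A cochain is \emph{periodic} if, for some $N$, its value on a simplex depends
only on the residue mod $N$. The tower is \emph{periodic} if all the $k_j$ are.
A \emph{period} of the tower is an $N$ that works for every $k_j$ and makes
every $N\Lambda_j$ torsion-free. Multiples of periods are periods.

\begin{lem}\label{action}
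Let $N$ be a period of $Q$, and let $H_N=\prod_jK(N\Lambda_j,n_j)$. Then $H_N$
acts freely on $Q$, and its orbits are the residue classes mod $N$. The quotient
$Q/H_N$ has finitely many simplices in each dimension and finite homotopy
groups. The orbit map $u:H_N\to Q$ is injective on homotopy groups, with image
of finite index.
\end{lem}
\begin{proof}
The group acts by adding cocycles to the $c_j$, which does not change any
$k_j$. Conversely, if two simplices have the same residue, they have the same
values of $k_j$, so their $j$th coordinates differ by a cocycle with values in
$N\Lambda_j$. Thus $Q\to Q/H_N$ is a principal bundle whose base is a Kan
complex that is finite in each dimension. The rest follows from the exact
homotopy sequence, since $\pi_*(H_N)$ is torsion-free.
\end{proof}

The periodic cochains therefore form the subcomplex
$C^*_{\per}(Q;\Lambda)=\varinjlim_NC^*(Q/H_N;\Lambda)$, where periods are
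ordered by divisibility. The first part of the next lemma is a form of a
familiar property of profinite completion \cite{AM}.

\begin{lem}\label{percoh}
Let $Q$ be a periodic tower and $\Lambda$ a finitely generated $\Z G$-module.
\begin{enumerate}[(i)]
\item If $\Lambda$ is finite, then $C^*(Q;\Lambda)/C^*_{\per}(Q;\Lambda)$ is
acyclic.
\item Every class of finite order in $H^*(Q/G;\Lambda)$ has a periodic
representative.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The inclusion $H_{rN}\subseteq H_N$ can be identified with multiplication
by $r$ on $H_N$. The telescope of the multiplications by $2,3,4,\dots$ is a
rationalization of $H_N$, so it has no reduced homology with finite
coefficients. The groups $H_q(H_N;\Z/e)$ are finite. Hence for each $q>0$ some
multiplication map is zero on $H_q(H_N;\Z/e)$, and dually on $H^q(H_N;\Z/e)$
(cf.\ \cite[Lemma 3.3]{Manin}). It follows that
$H^q(H_N;\Lambda)\to H^q(H_{rN};\Lambda)$ is zero for a suitable $r$.

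Now take the direct limit over $N$ of the Serre spectral sequences of
\[H_N\to Q/G\to(Q/H_N)/G\]
with coefficients in $\Lambda$. In the limit, all rows of the $E_2$ page but the
bottom one vanish. Thus $C^*_{\per}\to C^*$ is a quasi-isomorphism.

(ii) The complex $D(\Lambda)=C^*(Q;\Lambda)/C^*_{\per}(Q;\Lambda)$ is an exact
functor of $\Lambda$, because $G$ acts freely on $Q$ and on $Q/H_N$.
Multiplication by $r>0$ on $\Lambda$ has finite kernel and cokernel, so by (i)
it induces an automorphism of $H^*(D(\Lambda))$. Hence classes of finite order
map to zero in $H^*(D(\Lambda))$.
\end{proof}

\begin{prop}\label{model}
If $Y_d$ satisfies \eqref{star}, then $Y_d\simeq Q/G$ for a periodic tower $Q$.
If $Y_d$ is itself a rational H-space, we can take $G=1$. If in addition
$\pi_1(Y_d)$ is abelian and acts trivially on the higher homotopy groups, we
can take $J=d$, $n_j=j$ and $\Lambda_j=\pi_j(Y)$.
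\end{prop}
\begin{proof}
A finite cover of a nilpotent space is nilpotent and rationally equivalent to
it. So we can choose a regular finite cover $\tilde P\to Y_d$ which is a
rational H-space. Let $G$ be its deck group. Filter each $\pi_n(\tilde P)$ by
its lower central series under the action of $\pi_1(\tilde P)$. The
filtrations are finite and invariant under $\pi_1(Y)$, and their successive
quotients $\Lambda_j$ are $\Z G$-modules. The corresponding refinement of the
Postnikov tower of $Y_d\to BG$ has twisted $k$-invariants
\cite[Chapter VI]{GJ}, and choosing cocycles for them gives a tower $Q$ with
$Q/G\simeq Y_d$.

Suppose that $Q_{j-1}$ is periodic. The map $\tilde P\to Q_{j-1}$ is surjective
on homotopy groups, and $\tilde P$ is rationally a product of
Eilenberg--MacLane spaces. Restricting to a suitable subproduct gives a
rational equivalence, so this map has a rational homotopy section. As $k_j$
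pulls back to zero on $\tilde P$, it is rationally zero in the nonequivariant
cohomology of $Q_{j-1}$. By the transfer, it has finite order in
$H^{n_j+1}(Q_{j-1}/G;\Lambda_j)$. By Lemma \ref{percoh}(ii), we may choose the
cocycle $k_j$ to be periodic. The last two statements are clear from the
construction.
\end{proof}

Now let $G=1$, and write each $\Lambda_j$ as a sum of cyclic groups. A simplex
of $Q$ is then a list of coordinates, each lying in $\Z$ or in a finite cyclic
group. Call an integral cochain \emph{quasi-polynomial} if, for some period
$N$, it is given on each residue class mod $N$ by a polynomial with rational
coefficients in the integer coordinates. A cochain with finite cyclic
coefficients is called quasi-polynomial if it is periodic, and general
coefficients are treated componentwise. Integral quasi-polynomial cochains are
closed under sums, coboundaries and cup products, and their reductions modulo
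any $r$ are periodic.

\begin{lem}\label{qp}
Let $Q$ be a periodic tower with $G=1$. If $M$ is a cochain of positive degree
and $\delta M$ is periodic, then $M$ is the sum of a quasi-polynomial cochain
and a coboundary.
\end{lem}
\begin{proof}
For finite coefficients this follows from Lemma \ref{percoh}(i), so assume that
the coefficients are $\Z$. Let $D$ be the quotient of $C^*(Q;\Z)$ by the
quasi-polynomial cochains. Multiplication by $r$ is injective on $D$, and its
cokernel is the acyclic complex $C^*(Q;\Z/r)/C^*_{\per}(Q;\Z/r)$. So $H^*(D)$ is
torsion-free, and it is enough to prove the lemma for a positive multiple
of $M$.

By Lemma \ref{action}, $Q/H_N$ has finite cohomology in positive degrees. Thus
every periodic integral cocycle of positive degree has a positive multiple
which is the coboundary of a periodic cochain. Applied to $\delta M$, this gives
a cocycle $rM-\eta$ with $\eta$ periodic. Applied to the integral components of
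$k_j$ on $Q_{j-1}$, it gives, for each integral component $c$ of $c_j$, a
quasi-polynomial cocycle $r'c-\eta'$ on $Q_j$. On the fiber of
$Q_j\to Q_{j-1}$, this cocycle restricts to a nonzero multiple of the
corresponding fundamental class. By the Leray--Hirsch theorem, these cocycles
generate the ring $H^*(Q;\Q)$. So a positive multiple of $rM-\eta$ is
cohomologous to an integer polynomial in them, which is quasi-polynomial.
\end{proof}

\section{Computing extensions}\label{S:alg}

\subsection{Rational H-spaces}
\begin{prop}\label{inNP}
If $Y_d$ satisfies \eqref{star}, then $\EP_{d+1}(Y)$ is in NP.
\end{prop}
\begin{proof}
Fix a model $Q/G$ as in Proposition \ref{model} and a period $N$. We must decide
whether $f:A\to Q/G$ extends simplicially. A certificate is a simplicial map
$\bar g:X\to(Q/H_N)/G$ which extends the reduction of $f$. It has polynomial
size, since its target is finite in each dimension.

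The map $\bar g$ determines a $G$-cover $\tilde X\to X$. The lifts of $\bar g$
which extend $f$ correspond to tuples of equivariant cochains
$c_j\in C^{n_j}(\tilde X;\Lambda_j)$ such that $c_j$ has the residue prescribed
by $\bar g$, has the values over $A$ prescribed by $f$, and satisfies
$\delta c_j=k_j(\bar g)$. The right-hand sides are known, because $k_j$ depends
only on residues. So these are linear equations and congruences, and their
solvability can be checked in polynomial time.
\end{proof}

\begin{cor}\label{uniform}
There is a single algorithm whose input is a finite connected complex $Y$
together with $(X,A)$ and $f$, which never gives a wrong answer, and which halts
whenever $Y_d$ satisfies \eqref{star} for some $d\geq\dim X-1$.
\end{cor}
\begin{proof}
Search for an extension as in \S\ref{S:back}. In parallel, enumerate all
periodic towers $Q$, each of which is described by finite tables, and all
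simplicial maps $Y\to Q/G$. For each one, try all certificates to decide whether
$A\to Q/G$ extends to $X$, and answer ``no'' if it does not. Under the
hypothesis, Proposition \ref{model} shows that this second search detects every
unsolvable instance.
\end{proof}

\subsection{A formula for the multiplication}
For the rest of the section, $Y_d$ is an H-space. It is then a simple space and
a rational H-space. Let $Q_d$ be its periodic model with $G=1$, $n_j=j$ and
$\Lambda_j=\pi_j$. Write $0$ for the base point, and $x_{<n}$ for the first
$n-1$ components of $x$.

\begin{lem}\label{mult}
There are quasi-polynomial cochains $M_n\in C^n(Q_{n-1}\times Q_{n-1};\pi_n)$,
vanishing on $Q_{n-1}\vee Q_{n-1}$, such that
\begin{equation}\label{tri}
(xy)_n=x_n+y_n+M_n(x_{<n},y_{<n})
\end{equation}
defines a multiplication on each of $Q_1,\dots,Q_d$. That is,
\begin{equation}\label{prim}
\delta M_n(x,y)=k_n(xy)-k_n(x)-k_n(y)\qquad(x,y\in Q_{n-1}).
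\end{equation}
\end{lem}
\begin{proof}
Take a simplicial multiplication $\mu$ on $Q_d$ with strict unit $0$. We deform
it relative to $Q_d\vee Q_d$, one component at a time. Suppose that its
components below $n$ have the form \eqref{tri}. The right-hand side $\xi$ of
\eqref{prim} is then a cocycle on $Q_{n-1}\wedge Q_{n-1}$. It is periodic,
because $k_n$ is periodic and $M_1,\dots,M_{n-1}$ are quasi-polynomial. The
cochain $M'=\mu(x,y)_n-x_n-y_n$ on $Q_d\wedge Q_d$ satisfies $\delta M'=p^*\xi$,
where
\[p:Q_d\wedge Q_d\to Q_{n-1}\wedge Q_{n-1}\]
is the projection. Since $Q_d\to Q_{n-1}$ is $n$-connected and both spaces are
connected, the K\"unneth theorem shows that $p^*$ is bijective on $H^n$ and
injective on $H^{n+1}$. Hence there is a cochain $M_n$ on
$Q_{n-1}\wedge Q_{n-1}$ such that $\delta M_n=\xi$ and $M'-p^*M_n$ is a
coboundary.

If $n=1$ then $M_1=0$. Otherwise apply Lemma \ref{qp} to the periodic tower
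$Q_{n-1}\times Q_{n-1}$, obtaining $M_n=q+\delta w$ with $q$ quasi-polynomial.
After applying the operator $\phi\mapsto\phi(x,y)-\phi(x,0)-\phi(0,y)$ to this
equation, we may assume that $q$ and $w$ vanish on the wedge. Replace $M_n$ by
$q$. Then the composite of $\mu$ with $Q_d\to Q_n$ is homotopic, relative to
the wedge, to the map given by \eqref{tri}. Lifting this homotopy along the
fibration $Q_d\to Q_n$ completes the step.
\end{proof}

\subsection{The polynomial-time algorithm}
\begin{prop}\label{inP}
If $Y_d$ is an H-space, then $\EP_{d+1}(Y)$ is solvable in polynomial time.
\end{prop}
\begin{proof}
A map $s:X\to Q_n$ is stored as its list of cochains $s_1,\dots,s_n$, and maps
are multiplied using \eqref{tri}. Let $S_n$ be the set of maps $X\to Q_n$ which
extend $f$, and $L_n$ the set of those which vanish on $A$. For maps $s$ and
$s'$, the equation $s\ell=s'$ has a unique solution $\ell$, found one component
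at a time; it is a map to $Q_n$ by \eqref{prim}. Consequently $S_n=sL_n$ for any
$s\in S_n$. For $\ell\in L_n$, define $\ell^{-1}\in L_n$ by $\ell\ell^{-1}=0$.

\emph{Generating systems.} Let $L_n^i\subseteq L_n$ consist of the maps whose
components below $i$ vanish. Call a map $\chi$ from $L_n^i$ to an abelian group
\emph{additive} if $\chi(\ell\ell')=\chi(\ell)+\chi(\ell')$. For example,
$\ell\mapsto\ell_i$ is additive on $L_n^i$. The image of an additive map is a
subgroup. A \emph{generating system} for $L_n$ consists of finite sets
$\Sigma^i\subseteq L_n^i$, for $1\leq i\leq n$, such that the $i$th components
of the elements of $\Sigma^i$ generate the group $\{\ell_i:\ell\in L_n^i\}$.
Write $\Sigma=\bigcup_i\Sigma^i$ and $\Sigma^{\geq i}=\bigcup_{j\geq i}\Sigma^j$.

For a vector $m\in\Z^\Sigma$, let $w(m)$ be the product, in a fixed order and
bracketing, of the powers $\sigma^{m_\sigma}$. Each power is formed from
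$\sigma$ or $\sigma^{-1}$ by repeated squaring. If $m$ is supported on
$\Sigma^{\geq i}$ and $\chi$ is additive on $L_n^i$, then
$\chi(w(m))=\sum m_\sigma\chi(\sigma)$. Every $\ell\in L_n^i$ can be written as
$w(m)\ell'$ with $m$ supported on $\Sigma^i$ and $\ell'\in L_n^{i+1}$. By
descending induction on $i$,
\begin{equation}\label{gen}
\chi(L_n^i)\text{ is generated by }\chi(\Sigma^{\geq i})
\text{ for every additive $\chi$ on $L_n^i$.}
\end{equation}

\emph{The induction.} Suppose that we have an element $s\in S_{n-1}$ and a
generating system $\Sigma$ for $L_{n-1}$; for $n=1$ these are trivial. Let
$\tilde f_n$ be the extension by zero of the $n$th component of $f$. Define
classes in $H^{n+1}(X,A;\pi_n)$ by
\[o(s)=[k_n(s)-\delta\tilde f_n]\quad(s\in S_{n-1}),\qquad
\lambda(\ell)=[k_n(\ell)]\quad(\ell\in L_{n-1}).\]
These are the obstructions to lifting $s$ to $S_n$ and $\ell$ to $L_n$. When
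they vanish, a lift is found by solving a linear system. The cochain
$M_n(s,\ell)$ vanishes on $A$, because $\ell$ does. So \eqref{prim} gives
$o(s\ell)=o(s)+\lambda(\ell)$, and likewise shows that $\lambda$ is additive. By
\eqref{gen}, $S_n$ is nonempty if and only if
\[o(s)+\sum_{\sigma\in\Sigma}m_\sigma\lambda(\sigma)=0\]
has an integer solution. If there is none, we answer ``no''. Otherwise we lift
$s\,w(m)$ to $S_n$.

Next, for each $i<n$, compute a basis for the lattice of vectors $m$ supported
on $\Sigma^{\geq i}$ with $\sum m_\sigma\lambda(\sigma)=0$. For each basis
vector $m$, lift $w(m)$ to $L_n^i$. Applying \eqref{gen} to
$\chi(\ell)=(\ell_i,\lambda(\ell))$ shows that the $i$th components of these
lifts generate
\[\{\ell_i:\ell\in L_{n-1}^i,\ \lambda(\ell)=0\}=\{\ell_i:\ell\in L_n^i\}.\]
Together with generators of the cocycle group $L_n^n=Z^n(X,A;\pi_n)$, they form
a generating system for $L_n$. If we reach an element of $S_d$, we answer
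``yes''.

\emph{Running time.} There are only $d$ stages, so it suffices to show that each
takes polynomial time in the size of its input. This is true of the linear
algebra, which in particular produces polynomially many vectors $m$ of
polynomial bit length. The $k_n$ and $M_n$ are fixed quasi-polynomials, so they
can be evaluated in polynomial time and have polynomial growth. Computing $w(m)$
takes polynomially many multiplications, and it remains to bound the integers
which occur.

Each intermediate result is a bracketed product of at most $t=\sum|m_\sigma|$
factors $\sigma^{\pm1}$. Let $T\geq2$ bound the integer coordinates of these
factors. By \eqref{tri}, the $i$th component of such a product is the sum of
the $i$th components of its factors and of fewer than $t$ values of $M_i$ on
lower components of subproducts. By induction on $i$, all integer coordinates
are at most $(tT)^C$ in absolute value, where $C$ depends only on $Y$ and $d$.
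They therefore have polynomial bit length.
\end{proof}

\section{Taylor operations and NP-hardness}\label{S:NP}

In this section $\pi_1(Y)$ is arbitrary, and $P=Y_d$. Let $\mathcal C$ consist
of the based homotopy classes of maps $t:P^n\to P$, $n\geq1$, which are
\emph{idempotent}: $t(x,\dots,x)\simeq x$. It contains the projections and is
closed under composition, so it is a \emph{clone}. (It acts faithfully on the
set $\prod_n[P^n,P]$.) An idempotent $n$-ary operation $t$ is a \emph{Taylor
operation} if for each $i\leq n$ it satisfies an identity
\[t(z_1,\dots,z_n)=t(z_1',\dots,z_n'),\qquad
z_j,z_j'\in\{x,y\},\quad z_i=x,\quad z_i'=y.\]
We need two results from universal algebra.

\begin{thm}\label{UA}
\begin{enumerate}[(a)]
\item (Taylor \cite{Tay}; see \cite[\S1.3]{BK}.) An idempotent clone with no
Taylor operation has a homomorphism, preserving projections and composition, to
the clone of projections on a two-element set.
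\item (Barto and Kozik \cite[\S4]{BK}.) Let $t$ be a Taylor operation on a
finite set $F$, and let $q>|F|$ be prime. Then the clone generated by $t$
contains a $q$-ary operation $c$ with
$c(x_1,\dots,x_q)=c(x_2,\dots,x_q,x_1)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{hard}
If $\mathcal C$ has no Taylor operation, then $\EP_{d+1}(Y)$ is NP-hard.
\end{prop}
\begin{proof}
We reduce from the following NP-complete problem \cite{Sch}: given a list of
triples of distinct Boolean variables, is there an assignment under which each
triple has exactly one true variable?

Triangulate $Y^2$ and $Y^3$ using the ordering of the vertices of $Y$. Let
$\iota_i:Y^2\to Y^3$ send $(y,z)$ to the point with $z$ in position $i$ and $y$
in the other two positions. These are simplicial embeddings whose images meet
pairwise in the diagonal. Take a copy $Y^2_x$ for each variable $x$ and a copy
$Y^3_C$ for each triple $C=(x_1,x_2,x_3)$. Glue $Y^2_{x_i}$ to $Y^3_C$ along
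$\iota_i$, and identify all the diagonals with a single copy $A$ of $Y$. Call
the result $X'$. Let $X$ be its $(d+1)$-skeleton and $f:A\to Y$ the identity.
Every simplex of $X$ is embedded, so one barycentric subdivision, with $f$
replaced by the last vertex map, turns this into a simplicial instance of linear
size.

Given a satisfying assignment, map $Y^2_x$ to $Y$ by the second projection if
$x$ is true and by the first if it is false. Map $Y^3_C$ by the projection to
the position of its true variable. This extends $f$.

Conversely, an extension $X\to Y$ gives a map $X'\to P$. Since $Y^n\to P^n$ is
$(d+1)$-connected, it induces a bijection on based homotopy classes of maps to
$P$. So the restrictions to $Y^2_x$ and $Y^3_C$ define elements $\ph_x$ and
$\ph_C$ of $\mathcal C$, and $\ph_{x_i}=\ph_C\circ\iota_i$. Let $h$ be the
homomorphism of Theorem \ref{UA}(a), and declare $x$ true if $h(\ph_x)$ is the
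second projection. If $h(\ph_C)$ is the $i$th projection, then $x_i$ is the only
true variable of $C$.
\end{proof}

\begin{prop}\label{taylor}
If $\mathcal C$ has a Taylor operation $t$, then $P$ is an H-space.
\end{prop}
\begin{proof}
\emph{Step 1: $P$ is simple.} This is Taylor's argument. Let $D$ be $\pi_1(P)$
or one of the groups $\pi_j(P)\rtimes\pi_1(P)$. Then $t$ induces a homomorphism
$D^n\to D$ which is a Taylor operation. For $S\subseteq\{1,\dots,n\}$, let
$a_S(x)$ be its value on the tuple with $x$ in the positions of $S$ and $1$
elsewhere. The images of $a_S$ and $a_T$ commute when $S$ and $T$ are disjoint.
The $i$th Taylor identity gives $a_S=a_T$ for some $S\ni i$ and $T\not\ni i$. So
the image of $a_{\{i\}}$ commutes with the images of both $a_S$ and $a_{S^c}$,
and hence with every $x=a_S(x)a_{S^c}(x)$. Since $x=\prod_ia_{\{i\}}(x)$, the
group $D$ is abelian. Thus $P$ is simple, and $\pi=\bigoplus_j\pi_j(P)$ is a
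finitely generated abelian group.

\emph{Step 2: for every $N$ there is a based map $\mu:P\times P\to P$ whose
restrictions $a$ and $b$ to the two axes induce the identity on $\pi/N\pi$.} The
operation $t$ induces a Taylor operation on the finite set $\pi/N\pi$. Choose a
prime $q>|\pi/N\pi|$ with $q\equiv1\pmod N$. By Theorem \ref{UA}(b), some
$q$-ary $c\in\mathcal C$ induces a cyclically invariant operation on $\pi/N\pi$.
This operation is a homomorphism, so it has the form $\sum_i\theta(x_i)$ for a
single endomorphism $\theta$. Idempotence gives $q\theta=1$, so $\theta=1$. Take
$\mu(x,y)=c(x,y,*,\dots,*)$.

\emph{Step 3: correcting the axes.} For $N=2$, the maps $a$ and $b$ have odd
determinant on $\pi/\text{torsion}$, so they are rational equivalences.
Precomposing $\mu$ with their rational inverses shows that $P$ is a rational
H-space. By Proposition \ref{model} and Lemma \ref{action}, we may assume that a
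product $H$ of Eilenberg--MacLane spaces acts on $P$, and that the orbit map $u$
identifies the torsion-free group $\pi_*(H)$ with a subgroup of some finite
index $r$ in $\pi$. On homotopy groups the action is $(h,x)\mapsto u_*h+x$.

The homomorphisms induced by based maps $P\to H$ form a subgroup of the group of
graded homomorphisms $\pi\to\pi_*(H)$. This subgroup has some finite index $e$,
because the rational Hurewicz map of $P$ is injective. Apply Step 2 with $N=er$.
The images of $1-a_*$ and $1-b_*$ lie in $N\pi\subseteq e\,u_*\pi_*(H)$.
Therefore there are based maps $\alpha,\beta:P\to H$ with $u_*\alpha_*=1-a_*$
and $u_*\beta_*=1-b_*$. The restrictions of
\[\mu'(x,y)=(\alpha(x)+\beta(y))\cdot\mu(x,y)\]
to the axes induce the identity on $\pi$, so they are homotopy equivalences.
Precomposing $\mu'$ with their inverses gives an H-space structure on $P$.
\end{proof}

Propositions \ref{inP}, \ref{hard} and \ref{taylor} prove Theorem \ref{dich}.
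Together with Proposition \ref{inNP}, they prove parts (1) and (2) of Theorem
\ref{main}.

\section{Bilinear forms of Hilbert's tenth problem}\label{S:H10}

The halting problem reduces to the solvability of polynomial equations over
$\Z$ \cite{Mat}. We also use the following result.

\begin{thm}[{\cite[Theorem 1.2]{KP}}, \cite{ABHS}]\label{KP}
For every number field $K$, the subset $\Z\subseteq\mathcal O_K$ is Diophantine:
it is a projection of the solution set of a system of polynomial equations over
$\mathcal O_K$.
\end{thm}

The next theorem is Conjecture 7.2 of \cite{Manin}.

\begin{thm}\label{bil}
Let $\B:U\times V\to W$ be a nonzero bilinear map of finitely generated free
abelian groups. Then the halting problem many-one reduces to the solvability of
systems
\begin{equation}\label{sys}
\sum_{i,j}a_{ij}^{(q)}\B(u_i,v_j)=c_q,\qquad q=1,\dots,s,
\end{equation}
with data $a_{ij}^{(q)}\in\Z$ and $c_q\in W$, and unknowns $u_i\in U$ and
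$v_j\in V$.
\end{thm}
\begin{proof}
Dividing $U$ and $V$ by the left and right radicals of $\B$ does not affect
solvability, so assume that both radicals are zero. Fix bases $e_i$ of $U$ and
$f_j$ of $V$.

\emph{Step 1: we may allow the constants $e_i$ and $f_j$ as arguments of $\B$.}
Given a system which uses them, replace them by new unknowns $e_i'$ and $f_j'$,
and add the equations $\B(e_i',f_j')=\B(e_i,f_j)$, whose right-hand sides are
constants. A solution of the old system gives one of the new. Conversely, given
a solution of the new system, define endomorphisms by $ge_i=e_i'$ and
$hf_j=f_j'$. Then $\B(gx,hy)=\B(x,y)$, so $g$ and $h$ are injective. Over $\Q$
we have $\B(g^{-k}x,y)=\B(x,h^ky)$. Hence the increasing chain
$U\subseteq g^{-1}U\subseteq g^{-2}U\subseteq\cdots$ lies in the group
\[\{x\in U\otimes\Q:\B(x,V)\subseteq W\},\]
which embeds in $\Hom(V,W)$ and so is finitely generated. The chain stabilizes,
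and thus $g$ is an automorphism of $U$. The same holds for $h$. Applying
$g^{-1}$ and $h^{-1}$ to all the unknowns gives a solution of the old system.

\emph{Step 2: a ring.} Let $R$ be the set of $a\in\End(U)$ for which there is
an $a^*\in\End(V)$ with $\B(ax,y)=\B(x,a^*y)$ for all $x$ and $y$. This is a
unital subring of $\End(U)$. Represent an unknown $a\in R$ by the unknowns
$ae_i\in U$ and $a^*f_j\in V$, subject to $\B(ae_i,f_j)=\B(e_i,a^*f_j)$ for all
$i,j$. The relations $a+b=c$, $ab=c$, and $a=a_0$ for a constant $a_0$ are
respectively equivalent to
\begin{gather*}
\B(ae_i,f_j)+\B(be_i,f_j)=\B(ce_i,f_j),\qquad\B(be_i,a^*f_j)=\B(ce_i,f_j),\\
\B(ae_i,f_j)=\B(a_0e_i,f_j),
\end{gather*}
for all $i,j$. So polynomial equations over $R$ translate into systems
\eqref{sys}.

\emph{Step 3: a ring of integers.} The center $C$ of $R$ is defined by commuting
with finitely many generators. The nonzero finite-dimensional algebra
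$C\otimes\Q$ has a quotient which is a number field $K$. This gives a
homomorphism $\rho:C\to\mathcal O_K$ whose image has some finite index $m$. The
ideals $I=\rho^{-1}(m\mathcal O_K)$ and $J=\ker\rho$ of $C$ are finitely
generated, so they are Diophantine in $R$. Let $x\in I$ represent
$\rho(x)/m\in\mathcal O_K$. Every element of $\mathcal O_K$ is represented, and
equality, addition and multiplication are expressed by
\[x-y\in J,\qquad x+y-z\in J,\qquad xy-mz\in J.\]
So equations over $\mathcal O_K$ translate into equations over $R$. By Theorem
\ref{KP}, so do equations over $\Z$.
\end{proof}

\section{Undecidability}\label{S:undec}

We now prove Theorem \ref{main}(3). Assume that $Y_d$ is virtually nilpotent and
does not satisfy \eqref{star}. Since $\EP_{d+1}(Y)$ is recursively enumerable,
it suffices to reduce the halting problem to it. We write all homotopy groups
multiplicatively.

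\subsection{Definable relations}
A \emph{gadget} consists of a finite based complex $K$ of dimension at most
$d+1$, a based map to $Y$ from a subcomplex of $K$, and classes
$s_i\in\pi_{n_i}(K)$ with $n_i\leq d$. It \emph{defines} the set of tuples
$(\ph_*s_1,\dots,\ph_*s_m)$, where $\ph$ ranges over the extensions of the given
map to $K$. We can take wedges of gadgets, and can impose $\ph_*s_i=\ph_*s_j$ by
attaching a cell along $s_is_j^{-1}$. So definable relations are closed under
conjunction and existential quantification. Moreover, given a system of
conditions drawn from a fixed finite list of definable relations, this
construction effectively produces an instance of $\EP_{d+1}(Y)$ which is
solvable if and only if the system is.

Spheres and their wedges define every single element of $\pi_n(Y)$, and the
graphs of multiplication, inversion and the action of $\pi_1(Y)$.

Choose a regular nilpotent finite cover of $Y_d$, of degree $r$. Let
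$\Gamma\subseteq\pi_1(Y)$ be the subgroup generated by all $r$th powers. It lies
in the fundamental group of this cover. It has finite index, since a finitely
generated virtually nilpotent group of finite exponent is finite. Every verbal
subgroup of a finitely generated virtually nilpotent group has finite width
\cite[Chapter 2]{Segal}. In our case this says that each element of $\Gamma$ is
a product of boundedly many $r$th powers. So $\Gamma$ is definable.

Let $Z\to Y$ be the cover corresponding to $\Gamma$. Then $Z_d$ is nilpotent and
is not a rational H-space. For $n\leq d$, the torsion elements of
$\pi_n=\pi_n(Z)$ form a finite, hence definable, normal subgroup. We denote the
quotient by $\bar\pi_n$, and the image of $x$ in it by $\bar x$.

\begin{lem}\label{pairing}
There are definable subgroups $U\subseteq\pi_a$ and $V\subseteq\pi_b$, an abelian
subgroup $W\subseteq\bar\pi_n$, where $a,b,n\leq d$, and a nontrivial map
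$\B:U\times V\to W$ which is a homomorphism in each variable, such that the
relation $\bar w=\B(u,v)$ on $U\times V\times\pi_n$ is definable.
\end{lem}

The lemma implies Theorem \ref{main}(3). Indeed, $U$, $V$ and $W$ are finitely
generated and $W$ is torsion-free, so $\B$ factors through the torsion-free
abelianizations of $U$ and $V$. A system \eqref{sys} for the resulting bilinear
map can be written using membership in $U$ and $V$, the relation in the lemma,
the group operations, equality modulo torsion, and generators of $\pi_n$. This
is a finite list of definable relations, so Theorem \ref{bil} applies.

We prove the lemma in two cases.

\subsection{The case of a nontrivial action}
Suppose that $\Gamma$ acts nontrivially on $\bar\pi_n$ for some $n\leq d$, where
the action on $\bar\pi_1$ is by conjugation. Let $W\subseteq\bar\pi_n$ be the
fixed subgroup. It is central in $\bar\pi_n$. Let $V\subseteq\pi_n$ be the
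preimage of the fixed subgroup of $\bar\pi_n/W$. Being fixed can be tested on a
finite generating set of $\Gamma$, so the preimage of $W$ in $\pi_n$ is
definable, and then so is $V$. Set $U=\Gamma$ and
\[\B(g,x)=g(\bar x)\bar x^{-1}\in W.\]
This is a homomorphism in each variable, because $W$ is central and fixed by
$\Gamma$. The relation $\bar w=\B(g,x)$ is clearly definable. Finally, the
action is nilpotent and $\bar\pi_n/W$ is nontrivial, so $\bar\pi_n/W$ has a
nontrivial fixed element. Hence $\B$ is nontrivial.

\subsection{The case of trivial actions}
Suppose that $\Gamma$ acts trivially on $\bar\pi_n$ for all $n\leq d$. In
particular $\bar\pi_1$ is abelian, so $Z_1$ is a rational H-space. Let $n$ be
least such that $Z_n$ is not a rational H-space; then $2\leq n\leq d$. The image
$k\in H^{n+1}(Z_{n-1};\bar\pi_n)$ of the $k$-invariant is rationally nonzero, as
otherwise $Z_n$ would be rationally the product of $Z_{n-1}$ and an
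Eilenberg--MacLane space.

The algebra $H^*(Z_{n-1};\Q)$ is free on classes dual to bases of
$\bar\pi_1,\dots,\bar\pi_{n-1}$. So $k$ is a nonzero polynomial in these
classes, with coefficients in $\bar\pi_n\otimes\Q$. For degree reasons it has no
linear term. Choose a monomial $v_1\cdots v_\kappa$ of $k$ whose length
$\kappa\geq2$ is as small as possible, and let $n_i=\deg v_i$. Let
$S=\prod_iS^{n_i}$, which has dimension $n+1$. Let $F\subseteq S$ be the union
of all cells but the top one, and let $\tau\in\pi_n(F)$ be the attaching map of
the top cell. The following computation is a case of the relation between
minimal models and higher Whitehead products \cite{AA}.

Let $\ph:F\to Z$ be a based map, with restrictions $\alpha_i\in\pi_{n_i}$ to the
spheres. Since $\pi_n(Z_{n-1})=0$, the composite $F\to Z_{n-1}$ extends to a map
$\psi:S\to Z_{n-1}$. By obstruction theory, up to a fixed sign,
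\[\overline{\ph_*\tau}=\langle\psi^*k,[S]\rangle.\]
Let $z_1,\dots,z_\kappa$ be the standard generators of $H^*(S;\Q)$. For each
generator $v$ of $H^*(Z_{n-1};\Q)$, we have
$\psi^*v\equiv\sum_i\langle v,\alpha_i\rangle z_i$ modulo decomposables. Any
product of more than $\kappa$ classes of positive degree vanishes on $S$. So
only the monomials of length $\kappa$ in $k$ contribute, and each contributes
through these linear terms. It follows that
\begin{equation}\label{omega}
\overline{\ph_*\tau}=\omega(\alpha_1,\dots,\alpha_\kappa),
\end{equation}
where $\omega:\prod_i\pi_{n_i}\to\bar\pi_n\otimes\Q$ is a homomorphism in each
variable and does not depend on $\ph$. Choose $\alpha_i^0\in\pi_{n_i}$ to
represent the basis element dual to $v_i$. On this tuple only the chosen
monomial contributes. Its contribution is, up to sign, its coefficient times the
product of the factorials of the multiplicities of its factors. Thus
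$\omega(\alpha_1^0,\dots,\alpha_\kappa^0)$ is nonzero.

Next we show that there are enough maps $\ph$. Proposition \ref{model} and Lemma
\ref{action}, applied to $Z_{n-1}$, give a simplicial abelian group $H$ and a
map $u:H\to Z_{n-1}$ whose image has finite index in each homotopy group. Choose
$e>0$ so that all $e$th powers in $\pi_1,\dots,\pi_{n-1}$ lie in this image.
Given any classes $\alpha_i\in\pi_{n_i}$, lift each $\alpha_i^e$ to $H$ and add
the lifts to get a map $S\to H\to Z_{n-1}$. Since $\dim F\leq n$ and
$Z\to Z_{n-1}$ is $n$-connected, its restriction to $F$ lifts up to homotopy to a
map $F\to Z$ with restrictions $\alpha_1^e,\dots,\alpha_\kappa^e$. Conversely,
any based map $F\to Y$ with these restrictions lifts to $Z$, because $\pi_1(F)$
is generated by the circles among the $S^{n_i}$.

Now set $U=\pi_{n_1}$, $V=\pi_{n_2}$, $W=\bar\pi_n$, and
\[\B(x,y)=\omega\bigl(x^e,y^e,(\alpha_3^0)^e,\dots,(\alpha_\kappa^0)^e\bigr).\]
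This is a nontrivial homomorphism in each variable. By \eqref{omega} and the
previous paragraph, it takes values in $W$. Moreover, $\bar w=\B(x,y)$ holds if
and only if there is a based map $\ph:F\to Y$ with restrictions
$x^e,y^e,(\alpha_3^0)^e,\dots,(\alpha_\kappa^0)^e$ such that $\ph_*\tau$ equals
$w$ modulo torsion. This condition is definable, using $F$ as a gadget. This
proves Lemma \ref{pairing}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{Adams} J.~F. Adams, \emph{On the non-existence of elements of Hopf
invariant one}, Ann. of Math. 72 (1960).
\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman, \emph{Rank
stability in quadratic extensions and Hilbert's tenth problem for the ring of
integers of a number field}, arXiv:2501.18774.
\bibitem{AA} P. Andrews and M. Arkowitz, \emph{Sullivan's minimal models and
higher order Whitehead products}, Canad. J. Math. 30 (1978).
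\bibitem{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in
Math. 100, Springer, 1969.
\bibitem{BK} L. Barto and M. Kozik, \emph{Absorbing subalgebras, cyclic terms,
and the constraint satisfaction problem}, Log. Methods Comput. Sci. 8 (2012),
1:07.
\bibitem{Bott} R. Bott, \emph{A note on the Samelson product in the classical
groups}, Comment. Math. Helv. 34 (1960).
\bibitem{Brown} E.~H. Brown, \emph{Finite computability of Postnikov complexes},
Ann. of Math. 65 (1957).
\bibitem{BD} A. Bulatov and V. Dalmau, \emph{A simple algorithm for Mal'tsev
constraints}, SIAM J. Comput. 36 (2006).
\bibitem{BJK} A. Bulatov, P. Jeavons and A. Krokhin, \emph{Classifying the
complexity of constraints using finite algebras}, SIAM J. Comput. 34 (2005).
\bibitem{CKMVW} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek and
U. Wagner, \emph{Extendability of continuous maps is undecidable}, Discrete
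Comput. Geom. 51 (2014).
\bibitem{CKMVW2} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek and
U. Wagner, \emph{Polynomial-time computation of homotopy groups and Postnikov
systems in fixed dimension}, SIAM J. Comput. 43 (2014).
\bibitem{CKV} M. \v Cadek, M. Kr\v c\'al and L. Vok\v r\'inek, \emph{Algorithmic
solvability of the lifting-extension problem}, Discrete Comput. Geom. 57 (2017).
\bibitem{Eke} T. Ekedahl, \emph{On minimal models in integral homotopy theory},
Homology Homotopy Appl. 4 (2002).
\bibitem{GMO1} A. Garreta, A. Miasnikov and D. Ovchinnikov, \emph{Studying the
Diophantine problem in finitely generated rings and algebras via bilinear maps},
arXiv:1805.02573.
\bibitem{GMO2} A. Garreta, A. Miasnikov and D. Ovchinnikov, \emph{Diophantine
problems in solvable groups}, arXiv:1805.04085.
\bibitem{GJ} P. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory},
Birkh\"auser, 1999.
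\bibitem{GR} M. Goldmann and A. Russell, \emph{The complexity of solving
equations over finite groups}, Inform. and Comput. 178 (2002).
\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of
nilpotent groups and spaces}, North-Holland, 1975.
\bibitem{KB} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing
the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8
(1979).
\bibitem{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via
additive combinatorics}, arXiv:2412.01768.
\bibitem{Mak} G.~S. Makanin, \emph{Equations in a free group}, Izv. Akad. Nauk
SSSR Ser. Mat. 46 (1982).
\bibitem{Manin} F. Manin, \emph{Rational homotopy type and computability},
arXiv:2007.10632.
\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.
\bibitem{MO} S. Meyer and J. Opr\v sal, \emph{A topological proof of the
Hell--Ne\v set\v ril dichotomy}, arXiv:2409.12627.
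\bibitem{Mya} A.~G. Myasnikov, \emph{Definable invariants of bilinear mappings},
Siberian Math. J. 31 (1990).
\bibitem{Sch} T.~J. Schaefer, \emph{The complexity of satisfiability problems},
Proc. 10th ACM Symposium on Theory of Computing, 1978.
\bibitem{Segal} D. Segal, \emph{Words: notes on verbal width in groups}, London
Math. Soc. Lecture Note Ser. 361, 2009.
\bibitem{Tay} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math.
29 (1977).
\bibitem{Vok} L. Vok\v r\'inek, \emph{Decidability of the extension problem for
maps into odd-dimensional spheres}, arXiv:1401.3758.
\bibitem{Wei} S. Weinberger, \emph{On the topological social choice model}, J.
Econom. Theory 115 (2004).
\end{thebibliography}
\end{document}
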